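\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Q}{\hat Q}
\newcommand{\F}{{}_1\mathrm{F}_1}
\newcommand{\done}{\hfill$\square$\medskip}

\title{Coherent States on SU(2): Semiclassical Matrix Elements of the Volume Operator at Degenerate Geometries via Kummer Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giesel and Winnekens expressed coherent state matrix elements of fractional powers of the momentum on the circle through Kummer functions. We carry their formula over to fractional powers $|\Q|^r$ of polynomials in the non-commuting fluxes of SU(2), among them the volume operator of loop quantum gravity. First, we prove an expansion in Kummer functions that holds uniformly across the regular part of the hypersurface $Q=0$, where the existing semiclassical expansions break down. Its accuracy there is $t^{r+1/2}$ in the classicality parameter $t$, and this exponent cannot be improved in general. Second, we determine the exact order of the expectation value at every point of phase space. For the volume it is $1$, $t^{1/4}$, $t^{1/2}$ or $t^{3/4}$, according to the degeneracy of the fluxes. Near vanishing flux, the leading term for three-valent, four-valent and cubic vertices is a Kummer function of a matrix argument. Corresponding formulas are obtained for the triad-like commutators that enter the dynamics.
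\end{abstract}

\section{Introduction}

The subject of this article are the heat kernel coherent states of Hall \cite{Hall}, known in loop quantum gravity as complexifier coherent states \cite{GCS}. Their expectation values for polynomials in holonomies and fluxes can be expanded in a classicality parameter $t$. The dynamics, however, is built from the volume operator \cite{AL}, which is proportional to $|\Q|^{1/2}$ for a cubic polynomial $\Q$ in the fluxes whose spectrum is not known explicitly.

Giesel and Winnekens \cite{GW1} solved the simplest problem of this type. For one momentum operator on the line or on the circle, they computed the matrix elements of $|\hat p|^r$ exactly in terms of Kummer functions. Unlike a power series in $t/p^2$, their formula remains meaningful at $p=0$. They applied the method to the Abelian U$(1)^3$ model in \cite{GW2}, extending the expansions of \cite{ST} and the bounds at the cosmological singularity of \cite{BT}. In all these computations $\Q$ is explicitly diagonal, and the generalisation to SU(2) was posed as an open problem in \cite{GW1}.

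For SU(2), the standard tool is the AQG-III algorithm of Giesel and Thiemann \cite{AQG3}, used for instance in \cite{DL,ZSH}. It expands in powers of $\Q^2/\langle\Q\rangle^2-1$. Li and Liu \cite{LL1,LL2} recently adapted it to off-diagonal matrix elements by expanding around the Berezin symbol of $\Q$. Both versions require a non-vanishing centre of expansion. They therefore exclude geometries of zero or parametrically small volume, as is pointed out in \cite{LL1}, although these are the geometries relevant for singularity avoidance.

We go beyond these results in two directions. The first is theorem \ref{thm1}, an expansion of matrix elements of $|\Q|^r$ whose coefficients are Kummer functions and which involves only integer powers of $\Q$. Its lowest order reads
\begin{equation}\label{lead}
\langle|\Q|^r\rangle=\frac{\Gamma(\frac{r+1}{2})}{\sqrt\pi}\,(t\sigma^2)^{r/2}\,
\F\Big(-\frac r2,\frac12,-\frac{Q(p)^2}{t\sigma^2}\Big)
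+\cO\Big(t\,\big(|Q(p)|+\sqrt t\big)^{r-1}\Big).
\end{equation}
Here $p$ denotes the classical fluxes and $\sigma^2$ is given in \eqref{sigma}. The estimate is uniform on compact sets on which $\nabla Q\neq0$, and $Q(p)$ may vanish. The second direction is theorem \ref{thm2}, which also covers the critical points of $Q$. It gives matching upper and lower bounds everywhere, and the leading coefficient at vanishing flux.

Several techniques are taken from elsewhere. We use expansions around Gaussian wave packets in the spirit of \cite{Hepp,Hagedorn,CR}, and the smoothing method for Edgeworth series \cite{Feller}. Spectral measures of coherent states were studied by Paul and Uribe \cite{PU}. For Toeplitz operators on K\"ahler manifolds, Zelditch and Zhou \cite{ZZ1,ZZ2} proved a central limit theorem for these measures, with asymptotics for smooth test functions and spectral projections. The Gaussian limit behind \eqref{lead} is thus a known phenomenon. What we add is the uniform and sharp control of the singular function $|\cdot|^r$ for the SU(2) states, and the treatment of critical points.

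The article is organised in the following way. Section \ref{sec:Kummer} collects what we need about Kummer functions. Section \ref{sec:warm} uses the circle to find the best accuracy one can hope for. In section \ref{sec:states} we describe the coherent states as wave packets. Theorem \ref{thm1} is proved in section \ref{sec:main} and theorem \ref{thm2} in section \ref{sec:deg}, where both are applied to the volume operator. We conclude in section \ref{sec:concl}.

\section{Brief introduction to Kummer functions as Gaussian averages}\label{sec:Kummer}

Throughout, $r>0$ is a fixed real number. Let $\gamma_v(\lambda):=(\pi v)^{-1/2}\e^{-\lambda^2/v}$ for $v>0$. The integral underlying \cite{GW1} is
\begin{equation}\label{K}
K_r(q,v):=\int_\R\dd\lambda\,|\lambda|^r\gamma_v(\lambda-q)
=\frac{\Gamma(\frac{r+1}{2})}{\sqrt\pi}\,v^{r/2}\,\F\Big(-\frac r2,\frac12,-\frac{q^2}{v}\Big),
\end{equation}
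where $\F(a,b,z)=\sum_{j\ge0}\frac{(a)_j}{(b)_j\,j!}z^j$. It is entire in $q$. Its derivatives are again combinations of Kummer functions, the first one being
\begin{equation}\label{Kprime}
\partial_qK_r(q,v)=\frac{2r\,\Gamma(\frac{r+1}{2})}{\sqrt\pi}\,v^{r/2-1}\,q\;\F\Big(1-\frac r2,\frac32,-\frac{q^2}{v}\Big).
\end{equation}

\subsection{The Hermite expansion of a fractional power}

We define monic Hermite polynomials by $\e^{s\lambda-vs^2/4}=\sum_jH_j(\lambda,v)s^j/j!$ and set
\begin{equation}\label{S}
S_J(\lambda;q,v):=\sum_{j=0}^J\frac1{j!}\,\partial_q^jK_r(q,v)\,H_j(\lambda-q,v).
\end{equation}
This polynomial in $\lambda$ will replace $|\lambda|^r$. It scales as $S_J(T\lambda;Tq,T^2v)=T^rS_J(\lambda;q,v)$ for $T>0$.

\begin{lemma}\label{lemH}
Let $m$ lie in a bounded subset of $\mathbb C$ and $v$ in a compact subset of $(0,\infty)$. For $\lambda_0\in\R$ put $\omega:=1+|\lambda_0|$ and
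$R_J(\lambda):=|\lambda_0+\lambda|^r-S_J(\lambda_0+\lambda;\lambda_0+m,v)$. Then, with $M:=\max(r,J+1)$,
\begin{equation}\label{RJ}
\int_\R\dd\lambda\,R_J(\lambda)\,\gamma_v^{(j)}(\lambda-m)=0\quad(j\le J),\qquad
|R_J(\lambda)|\le C\omega^{r-J-1}(1+|\lambda|)^M .
\end{equation}
Moreover, $|\partial_q^jK_r(\lambda_0+m,v)|\le C_j\,\omega^{r-j}$ for all $j\geq 0$.
\end{lemma}

For the proof, we associate with a polynomially bounded function $F$ the transform $\tilde F(m):=\int\dd\lambda\,F(\lambda)\gamma_v(\lambda-m)$ and the polynomial $\Pi_JF:=\sum_{j\le J}\tilde F^{(j)}(m)H_j(\lambda-m,v)/j!$. The generating function gives
\[
\int_\R\dd\lambda\,H_j(\lambda-m,v)\,\gamma_v(\lambda-m')=(m'-m)^j .
\]
Hence the transform of $\Pi_JF$ is the Taylor polynomial of $\tilde F$ at $m$. For $F(\lambda)=|\lambda_0+\lambda|^r$ we have $R_J=F-\Pi_JF$, and the first claim follows. Since the transform preserves the leading term of a polynomial, it also follows that $\Pi_J$ fixes all polynomials of degree at most $J$.

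Next, there is a polynomial $F_J$ of degree at most $J$ with $F_J(0)=F(0)$ and
\begin{equation}\label{Taylor}
|F(\lambda)-F_J(\lambda)|\le C\omega^{r-J-1}(1+|\lambda|)^M .
\end{equation}
For $|\lambda_0|\le1$ we take the constant $F(0)$. Otherwise we take the Taylor polynomial at $0$ and use that $|1+x|^r$ differs from its Taylor polynomial by at most $C(|x|^{J+1}+|x|^M)$ on $\R$, with $x=\lambda/\lambda_0$. The bound on $R_J=(1-\Pi_J)(F-F_J)$ follows. The last claim is clear for $j=0$. For $j\ge1$ it follows from \eqref{Taylor}, because subtracting $F_{j-1}$ from $F$ does not change $\tilde F^{(j)}$. \done

\subsection{Kummer functions of a matrix argument}

For a symmetric $3\times3$ matrix $X$ one defines $\F^{(3)}(a,b,X):=\sum_\kappa\frac{(a)_\kappa}{(b)_\kappa|\kappa|!}C_\kappa(X)$. The sum runs over partitions with at most three parts, the $C_\kappa$ are the zonal polynomials, and $(a)_\kappa=\prod_i(a-\frac{i-1}2)_{\kappa_i}$. We shall use the formula for the moments of a non-central Wishart determinant \cite[theorem 10.3.7]{Muirhead}. For three degrees of freedom and covariance $\frac12\mathbf 1$, it states that for every real $3\times 3$ matrix $B$
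\begin{equation}\label{Wishart}
\pi^{-9/2}\int_{\R^{3\times3}}\dd^9E\;|\det E|^r\,\e^{-\mathrm{tr}\,(E-B)^{\mathsf T}(E-B)}
=c_r\;\F^{(3)}\Big(-\frac r2,\frac32,-B^{\mathsf T}B\Big),
\end{equation}
where $c_r:=\frac2\pi\Gamma(\frac{r+1}2)\Gamma(\frac{r+2}2)\Gamma(\frac{r+3}2)$.

\section{Warmup example: vanishing momentum on the circle}\label{sec:warm}

In the U(1) coherent state with $p=0$ we have
\[
\langle|\hat p|^r\rangle=\sum_{j\in\mathbb Z}|tj|^r\e^{-tj^2}\Big/\sum_{j\in\mathbb Z}\e^{-tj^2}.
\]
By Poisson summation, the denominator is $\sqrt{\pi/t}+\cO(t^\infty)$. For the numerator we use the Mellin representation $\sum_{j\ge1}j^r\e^{-tj^2}=\frac1{2\pi\ii}\int\dd z\,\Gamma(z)\zeta(2z-r)t^{-z}$, where $\zeta$ is Riemann's function and the contour is a vertical line with $\mathrm{Re}\,z>\frac{r+1}2$. Moving it past the poles at $z=\frac{r+1}{2},0,-1$ yields
\begin{equation}\label{circle}
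\langle|\hat p|^r\rangle=K_r(0,t)+\frac{2\zeta(-r)}{\sqrt\pi}\,t^{r+1/2}+\cO(t^{r+3/2}).
\end{equation}
The first term is the result on the line. The second is the leading contribution of the non-zero winding numbers in the exact formula of \cite{GW1}, and it vanishes only for even integers $r$.

The expectation values of integer powers of $\hat p$, in contrast, agree on the line and on the circle up to $\cO(t^\infty)$, again by Poisson summation. Thus $\langle S_J(\hat p;0,t)\rangle=K_r(0,t)+\cO(t^\infty)$ for every $J$. More generally, a method that uses only the asymptotic series of integer moments cannot distinguish the line from the circle. Unless $r$ is an even integer, its error is therefore in general at least of order $t^{r+1/2}$. We will reach this accuracy for SU(2).

\section{Coherent states on SU(2) as wave packets}\label{sec:states}

Let $G$ be a finite product of copies of SU(2) and U(1), labelled by edges $e$, and let $n:=\dim G$. The generators are $\tau_a=-\frac\ii2\sigma_a$ for SU(2) and $\tau=\ii$ for U(1). On $L_2(G)$ the holonomies $\hat h_e$ act by multiplication, and the fluxes act as
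\[
(\hat P_af)(h):=-\ii t\,\frac{\dd}{\dd s}f(\e^{s\tau_a}h)\Big|_{s=0}.
\]
On an SU(2) edge this gives $[\hat P_a,\hat P_b]=\ii t\epsilon_{abc}\hat P_c$ and $[\hat h,\hat P_a]=\ii t\tau_a\hat h$. For $u\in G$ and $p\in\R^n$, the coherent state $\Psi_{u,p}$ is obtained by normalising the function
\begin{equation}\label{state}
h\mapsto\prod_e\rho_t\big(h_eu_e^{-1}\e^{-\ii p_e\cdot\tau}\big).
\end{equation}
Here $\rho_t=\sum_j(2j+1)\e^{-tj(j+1)/2}\chi_j$ for SU(2), and $\rho_t(h)=\sum_{j\in\mathbb Z}\e^{-tj^2/2}h^j$ for U(1).

We write $T:=\sqrt t$ and consider two neighbouring states
\begin{equation}\label{two}
\Psi:=\Psi_{u,p},\qquad\Psi':=\Psi_{u',p'},\qquad u'=\e^{T\alpha\cdot\tau}u,\quad p'=p+T\beta .
\end{equation}
All estimates are meant for sufficiently small $t$. They are uniform in $u$ and for $p,\alpha,\beta$ in compact subsets of $\R^n$.

\subsection{The fluctuation operators}

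Let $\hat Z_\nu$ run through the fluxes and the real and imaginary parts of the entries of the holonomies. Let $z_\nu$ be their classical values at $(u,p)$. The fluctuation operators are $\hat\xi_\nu:=(\hat Z_\nu-z_\nu)/T$. A product $w$ of $|w|$ of them is called a word, and we use the norms
\[
\|\varphi\|_l:=\sum_{|w|\le l}\|w\varphi\| .
\]
A vector is said to be $\cO(T^N)$ if it is so in each of these norms.

We introduce coordinates by $h=\e^{x\cdot\tau}u$ and write the Haar measure as $\Delta(x)\dd^nx$. Let $0\le\chi\le1$ be a smooth function of sufficiently small support that equals one near $x=0$. We define $U:L_2(\R^n)\to L_2(G)$ by
\begin{equation}
(Uf)(\e^{x\cdot\tau}u):=\chi(x)\,\Delta(x)^{-1/2}\,T^{-n/2}\,\e^{\ii p\cdot x/t}f(x/T).
\end{equation}
With $y:=x/T$, the operator $U^*U$ multiplies by $\chi(Ty)^2$. Hence $\|U\|\le1$, and $\langle Uf',Uf\rangle=\langle f',f\rangle+\cO(T^\infty)\|f\|$ for $f'$ in the Schwartz space $\cS$.

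\begin{lemma}\label{lemXi}
There are polynomials $\xi^{(k)}_\nu$ in $y$ and $\partial_y$, of total degree at most $k+1$, such that for $f\in\cS$ and all $N$
\begin{equation}\label{xiexp}
Uf=\cO(1),\qquad\hat\xi_\nu Uf=U\sum_{k<N}T^k\xi_\nu^{(k)}f+\cO(T^N).
\end{equation}
The constants are bounded by Schwartz seminorms of $f$. For the fluxes and the holonomies, the leading terms are
\begin{equation}\label{xi0}
\xi^{(0)}=-\ii\nabla_y+\tfrac12\,y\times p\qquad\text{and}\qquad(y_e\cdot\tau)u_e ,
\end{equation}
respectively. The cross product is taken edge by edge and is zero on $\mathrm U(1)$ edges.
\end{lemma}

To see this, we write $\Delta^{1/2}\hat P_a\Delta^{-1/2}=-\ii t\,(b_a(x)\cdot\nabla_x+c_a(x))$ with smooth coefficients. The Baker--Campbell--Hausdorff formula gives $b_a(x)=\mathbf e_a+\frac12\mathbf e_a\times x+\cO(|x|^2)$, where $\mathbf e_a$ is the $a$-th unit vector. On $\chi(Ty)f(y)$, the flux fluctuation thus acts as
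\[
T^{-1}\big(b_a(Ty)\cdot p-p_a\big)-\ii\,b_a(Ty)\cdot\nabla_y-\ii Tc_a(Ty),
\]
and the holonomy fluctuation as $T^{-1}(\e^{Ty_e\cdot\tau}-1)u_e$. On the support of $\chi(Ty)$, these coefficients and their derivatives are bounded by $C(1+|y|)$. This proves $Uf=\cO(1)$. Their Taylor expansions in $T$ define the $\xi_\nu^{(k)}$, and the remainders and their derivatives are bounded by $CT^N(1+|y|)^{N+1}$. Terms with a derivative of $\chi$ are supported in $|y|\ge c/T$ and are $\cO(T^\infty)$. \done

\subsection{The expansion of the coherent states}

On an SU(2) edge, let $\parallel$ and $\perp$ denote the components parallel and orthogonal to $p_e$. Let $\Lambda\geq1$ be the symmetric matrix with eigenvalue $\frac{|p_e|}2\coth\frac{|p_e|}2$ in the orthogonal directions, and eigenvalue $1$ in the parallel and U(1) directions. For $p_e=0$ the splitting is immaterial. Let $f_0\propto\e^{-y\cdot\Lambda y/2}$ be positive and normalised.

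We call a $t$-dependent vector $\varphi$ a \emph{packet of degree $d$ over $f$} if, for every $N$,
\begin{equation}\label{packet}
\varphi=U\sum_{k<N}T^k\pi_kf+\cO(T^N)
\end{equation}
with polynomials $\pi_k(y)$ of degree at most $3k+d$. Their coefficients may depend on $t$ and on the labels, but have to be bounded. For the Gaussians $f$ used below, lemma \ref{lemXi} shows that $\hat\xi_\nu$ raises the degree of a packet by at most one, and that $\hat Z_\nu=z_\nu+T\hat\xi_\nu$ does not raise it.

\begin{lemma}\label{lemPsi}
The state $\Psi=Uf_0+\cO(T)$ is a packet of degree $0$ over $f_0$. The state $\Psi'=Uf'+\cO(T)$ is a packet of degree $0$ over a normalised function $f'\propto\e^{b\cdot y}f_0$ with bounded $b\in\mathbb C^n$. For $\alpha=0$ one has $f'=f_\beta:=\e^{\ii\beta\cdot y}f_0$.
\end{lemma}

It suffices to consider one edge. For SU(2), we define a complex angle $\theta$ by letting $\e^{\pm\ii\theta/2}$ be the eigenvalues of $\e^{x\cdot\tau}\e^{-\ii p\cdot\tau}$, so that
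\begin{equation}\label{theta}
\cos\frac\theta2=\cos\frac{|x|}2\cosh\frac{|p|}2+\ii\,\frac{x\cdot p}{|x||p|}\sin\frac{|x|}2\sinh\frac{|p|}2 .
\end{equation}
As in \cite{GCS}, Poisson summation gives
\begin{equation}\label{Poisson}
\rho_t=\sqrt{8\pi}\,\e^{t/8}\,t^{-3/2}\sum_{N\in\mathbb Z}\frac{\theta+4\pi N}{\sin(\theta/2)}\,\e^{-(\theta+4\pi N)^2/2t}.
\end{equation}
Eigenvalues are bounded by the matrix norm, so $|\mathrm{Im}\,\theta|\le|p|$. Therefore $\mathrm{Re}\,[(\theta+4\pi N)^2]+|p|^2\ge0$. Equality forces $\cos\frac\theta2=\cosh\frac{|p|}2$, which by \eqref{theta} means $h=u$.

By compactness, after division by $\e^{|p|^2/2t}$ the function \eqref{Poisson} is $\cO(\e^{-c/t})$ outside any fixed neighbourhood of $u$. Inside a small neighbourhood the same holds for the sum of the terms with $N\ne0$, where we choose $|\mathrm{Re}\,\theta|\le2\pi$. The strict inequalities behind these bounds persist on a complex neighbourhood. The maximum principle thus takes care of the removable singularities at $\theta\in2\pi\mathbb Z$, and Cauchy's estimates give the same bounds for all derivatives. These contributions are $\cO(T^\infty)$.

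The term $N=0$ is even in $\theta$, and hence holomorphic in $\cos\frac\theta2$ near $[1,\infty)$. Up to a positive constant it equals $a(x,p)\e^{-\Phi(x,p)/t}$, where $a=\theta/\sin\frac\theta2$ and $\Phi=\frac12(\theta^2+|p|^2)$ are analytic and $a(0,p)>0$. For $x_\perp=0$ we have $\theta^2=(x_\parallel-\ii|p|)^2$. Up to second order, $x_\perp$ enters \eqref{theta} only through $-\frac18|x_\perp|^2\cosh\frac{|p|}2$, while $\dd\theta^2/\dd\cos\frac\theta2=-4|p|/\sinh\frac{|p|}2$ at $x=0$. It follows that
\begin{equation}\label{Phi}
\Phi(x,p)=-\ii\,p\cdot x+\tfrac12\,x\cdot\Lambda x+\cO(|x|^3).
\end{equation}
For U(1), the same conclusions follow directly from $\rho_t=\sqrt{2\pi/t}\sum_N\e^{-(x-\ii p+2\pi N)^2/2t}$.

We now put $x=Ty$. Beyond the two terms displayed in \eqref{Phi}, the coefficient of $T^k$ in $\Phi/t$ has degree $k+2\le3k$, where $k\ge1$. Expanding the exponential and the amplitude gives \eqref{packet} with $d=0$. On the support of $\chi$, the cubic remainder in $\Phi/t$ is at most $|y|^2/4$. The Taylor remainders and their derivatives are therefore bounded by $T^N\e^{-|y|^2/4}$ times a polynomial, as required. Normalisation changes the result by a factor $1+\cO(T)$.

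For $\Psi'$ the phase is $\Phi(x',p+T\beta)$, where $\e^{x'\cdot\tau}=\e^{x\cdot\tau}\e^{-T\alpha\cdot\tau}$. We expand it in the same way, jointly in $(Ty,T\alpha,T\beta)$. The linear part differs from the previous one by an imaginary constant. The quadratic part differs by $t$ times an affine function of $y$ with bounded coefficients, which is $-\ii\beta\cdot y$ if $\alpha=0$. This gives the stated $f'$. \done

Since $\langle f_0,\xi_\nu^{(0)}f_0\rangle=0$, we have $\langle\hat\xi_\nu\rangle_\Psi=\cO(T)$. This recovers the known fact that expectation values of polynomials in the $\hat Z_\nu$ equal their classical values up to $\cO(t)$. We also note that $|\langle\Psi',\Psi\rangle|$ is bounded away from zero.

\section{Semiclassical matrix elements using Kummer functions}\label{sec:main}

Let $Q$ be a real polynomial on $\R^n$ and let $\Q:=Q(\hat P)$ in totally symmetric ordering. This operator preserves the finite dimensional Peter--Weyl blocks and is therefore essentially self-adjoint on smooth functions. With $\nabla_e$ the gradient with respect to $p_e$, we define
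\begin{equation}\label{sigma}
\sigma^2:=\sum_e\Big(|\nabla_e^\parallel Q(p)|^2+|p_e|\coth|p_e|\;|\nabla_e^\perp Q(p)|^2\Big),\qquad
\omega:=1+\frac{|Q(p)|}{\sqrt t}.
\end{equation}
On U(1) edges only the first term is present.

\begin{theorem}\label{thm1}
(Uniform Kummer expansion). Let $p$ range over a compact set on which $\nabla Q\ne0$, and let $\Psi,\Psi'$ be as in \eqref{two}. Let $\varphi=w\hat O\Psi$ and $\varphi'=w'\hat O'\Psi'$, where $\hat O,\hat O'$ are fixed polynomials in holonomies and fluxes, and $w,w'$ are words of total length $d\ge0$. Put $q:=\langle\Psi',\Q\Psi\rangle/\langle\Psi',\Psi\rangle$. Then, for all $k,L\in\mathbb N_0$ and with $J:=3k+d$,
\begin{equation}\label{main}
\Big|\langle\varphi',|\Q|^r\varphi\rangle-\langle\varphi',S_J(\Q;q,t\sigma^2)\varphi\rangle\Big|
\le C\Big(t^{\frac{r+k+1}2}\,\omega^{r-J-1}+t^{r+\frac12}\,\omega^{-L}\Big).
\end{equation}
If $\Psi'=\Psi$, the same holds with $q:=Q(p)$.
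\end{theorem}

The use of the Berezin symbol as the centre follows \cite{LL1}. The case of main interest is $d=0$, for which we record three consequences.
\begin{itemize}
\item For $k=0$ and $\varphi'=\varphi=\Psi$ we obtain \eqref{lead}.
\item For $k\ge r$ the error is $\cO(t^{r+1/2})$, uniformly across $Q=0$. By \eqref{circle}, this exponent is optimal for the class of operators in the theorem unless $r$ is an even integer. For the volume, the cubic polynomial $S_3$ already reaches this accuracy.
\item For fixed $Q(p)\ne0$ the error is $\cO(t^{2k+1})$, and only powers up to $\Q^{3k}$ are needed. The prescription of \cite{AQG3} uses powers up to $\Q^{8k+2}$ for this accuracy.
\end{itemize}

For the proof we consider $X:=(\Q-Q(p))/T$ and its complex spectral measure $\mu$ with respect to $\varphi'$ and $\varphi$. Its Fourier transform is
\[
\hat\mu(s):=\int\dd\mu(\lambda)\,\e^{\ii s\lambda}=\langle\varphi',\e^{\ii sX}\varphi\rangle .
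\]
We first expand $\hat\mu$ and then show that it decays up to $|s|$ of order $1/T$. These two facts determine $\mu$ down to intervals of length $T$.

\subsection{The expansion of the characteristic function}

\begin{lemma}\label{lemShort}
The number $m:=(q-Q(p))/T$ is bounded. For every $N$ there are an exponent $M$ and polynomials $\mathcal P_l$ of degree at most $3l+d$, with bounded coefficients, such that for all $s\in\R$
\begin{equation}\label{short}
\hat\mu(s)=\e^{\ii ms-\sigma^2s^2/4}\sum_{l<N}T^l\,\mathcal P_l(s)+\cO\big(T^N(1+|s|)^M\big).
\end{equation}
\end{lemma}

To prove the lemma, let $Q_j$ be the homogeneous Taylor terms of $Q$ at $p$. Symmetric ordering commutes with affine substitutions, so $X=\sum_{j\ge1}T^{j-1}Q_j(\hat\xi)$. Lemma \ref{lemXi} gives
\[
XUf=U\sum_{j<N}T^jX_jf+\cO(T^N),
\]
where $X_j$ has degree at most $j+1$ in $(y,\partial_y)$, and $X_0=\nabla Q\cdot\xi^{(0)}$. The unitary $\e^{\ii sX_0}$ is a phase space translation that shifts $y$ and $\partial_y$ by constant multiples of $s$.

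Let $\varphi$ have the expansion \eqref{packet} over $f_0$, of degree $|w|$. We define recursively
\[
D_l(s):=\pi_l+\ii\sum_{j=1}^l\int_0^s\dd s'\,\e^{-\ii s'X_0}X_j\,\e^{\ii s'X_0}D_{l-j}(s').
\]
Since $j+2\le3j$, induction shows that $D_l$ is a polynomial in $(s,y,\partial_y)$ of total degree at most $3l+|w|$. The Schwartz seminorms of the functions $\e^{\ii sX_0}D_l(s)f_0$ grow at most polynomially in $s$. For $f(s):=\sum_{l<N}T^l\e^{\ii sX_0}D_l(s)f_0$, the recursion therefore implies that $(\partial_s-\ii X)Uf(s)$ has norm at most $T^N$ times a polynomial in $|s|$. By Duhamel's formula and unitarity, the same is true for $\e^{\ii sX}\varphi-Uf(s)$.

After expanding $\varphi'$ as well, we are left with the inner products $\langle\pi'_{l'}f',\e^{\ii sX_0}D_l(s)f_0\rangle$. We write $X_0=A+A^\dagger$, where $A$ is a linear combination of the operators $\nabla_y+\Lambda y$. These annihilate $f_0$ and have $f'$ as an eigenvector. From \eqref{xi0} we get
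\begin{equation}\label{xif}
\xi^{(0)}f_0=\big(\ii\Lambda y+\tfrac12\,y\times p\big)f_0 .
\end{equation}
The density $f_0^2$ has covariance $\frac12\Lambda^{-1}$, so
\[
[A,A^\dagger]=\|X_0f_0\|^2=\tfrac12\,\nabla Q\cdot\Lambda\nabla Q+\tfrac18\,(p\times\nabla Q)\cdot\Lambda^{-1}(p\times\nabla Q)=\tfrac12\sigma^2 .
\]
The last step uses $\coth\frac x2+\tanh\frac x2=2\coth x$. Normal ordering now gives
\[
\langle f',\e^{\ii sX_0}f_0\rangle=\langle f',f_0\rangle\,\e^{\ii m_0s-\sigma^2s^2/4},\qquad
m_0:=\frac{\langle f',X_0f_0\rangle}{\langle f',f_0\rangle}.
\]
Each further factor $y$ or $\partial_y$ produces at most one power of $s$ under normal ordering. This proves \eqref{short} with $m_0$ in place of $m$. Finally, lemma \ref{lemPsi} gives $m=m_0+\cO(T)$ for both choices of $q$. Expanding $\e^{\ii(m_0-m)s}$ preserves the bounds on the degrees, and the remainder of this expansion is controlled by the Gaussian. \done

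\subsection{The decay of the characteristic function}

\begin{lemma}\label{lemLong}
There is a $\delta>0$ with the following property. Let each of $\varphi,\varphi'$ be obtained from $\Psi$ or $\Psi'$ by applying a polynomial in the $\hat\xi_\nu$ of fixed degree and with bounded coefficients. Then, for every $L$,
\begin{equation}\label{long}
|\langle\varphi',\e^{\ii sX}\varphi\rangle|\le C_L(1+|s|)^{-L}\qquad\text{for }|s|\le\delta/T .
\end{equation}
\end{lemma}

We begin by removing large spins. Let $\mathcal H_R$ be the sum of the Peter--Weyl blocks whose spins and charges are at most $R/t$ in modulus. Each factor in \eqref{state} has norm at least one, and its spin $j$ component has norm at most $(2j+1)^2\e^{-tj^2/2+j|p|}$. The analogous bound holds for U(1). On blocks with spins up to $j$, a word of length $l$ is bounded by $CT^{-l}(1+tj)^l$. For a large fixed $R$, projecting $\Psi$ and $\Psi'$ onto $\mathcal H_R$ therefore changes them by $\cO(T^\infty)$. This is harmless for $|s|\le\delta/T$. A holonomy changes a spin or charge by at most one, so for small $t$ all vectors below then lie in $\mathcal H_{R+1}$. On this space the $\hat Z_\nu$ are uniformly bounded.

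The commutation relations give $\frac\ii t[\hat Z_\nu,\Q]=\mathcal F_\nu(\hat Z)$, where the $\mathcal F_\nu$ are ordered polynomials with real coefficients independent of $t$. Let $z(\eta)$ solve the classical equations $\dot z_\nu=\mathcal F_\nu(z)$ with $z(0)=z$. The holonomy components of $\dot z(0)$ are $-(\nabla_eQ\cdot\tau)u_e$, and they do not all vanish. Hence there are uniform $c,\delta>0$ such that the solution is bounded and satisfies
\begin{equation}\label{move}
|z(\eta)-z|\ge c|\eta|\qquad\text{for }|\eta|\le\delta .
\end{equation}

Put $\varphi(\eta):=\e^{\ii\eta\Q/t}\varphi$ and $\hat\xi_\nu(\eta):=(\hat Z_\nu-z_\nu(\eta))/T$. For a word $w$ in the $\hat\xi_\nu(\eta)$ we have
\[
\Big(\partial_\eta-\frac\ii t\Q\Big)w\varphi(\eta)=(\mathcal Dw)\varphi(\eta),\qquad
\mathcal D:=\partial_\eta+\frac\ii t[\,\cdot\,,\Q].
\]
The derivation $\mathcal D$ maps $\hat\xi_\nu(\eta)$ to $(\mathcal F_\nu(\hat Z)-\mathcal F_\nu(z(\eta)))/T$. Thus $\mathcal Dw$ is a finite sum, with bounded coefficients, of terms $T^j\tilde w$ with $|\tilde w|=|w|+j$ and $j\ge0$. We combine $T^j$ with the $j$ leftmost factors of $\tilde w$, which turns them into the bounded operators $\hat Z_\nu-z_\nu(\eta)$. For $\mathcal N_l(\eta):=\sum_{|w|\le l}\|w\varphi(\eta)\|$, unitarity then yields
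\[
\mathcal N_l(\eta)\le\mathcal N_l(0)+C_l\Big|\int_0^\eta\dd\eta'\,\mathcal N_l(\eta')\Big| .
\]
By lemma \ref{lemPsi} and Gronwall's inequality, $\mathcal N_l(\eta)$ is uniformly bounded for $|\eta|\le\delta$.

Finally, $(z_\nu(\eta)-z_\nu)/T=\hat\xi_\nu-\hat\xi_\nu(\eta)$ is a difference of commuting symmetric operators. Therefore
\[
\Big|\frac{z_\nu(\eta)-z_\nu}{T}\Big|^L\,|\langle\varphi',\varphi(\eta)\rangle|
\le\sum_{j=0}^L\binom Lj\|\hat\xi_\nu^{\,j}\varphi'\|\,\|\hat\xi_\nu(\eta)^{L-j}\varphi(\eta)\|\le C_L .
\]
Setting $\eta=Ts$ and using \eqref{move} proves the lemma. \done

Since $\varphi$ may be replaced by $X^j\varphi$, the bound \eqref{long} also holds for all derivatives with respect to $s$.

\subsection{Computation of matrix elements of $|\Q|^r$}

We can now prove theorem \ref{thm1}. Put $\lambda_0:=Q(p)/T$, and let $R_J$ be as in lemma \ref{lemH} with $v=\sigma^2$. By scaling, the left hand side of \eqref{main} equals $T^r|\int\dd\mu\,R_J|$.

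We choose an even $\kappa\in\cS(\R)$ whose Fourier transform $\hat\kappa$ is supported in $(-\delta,\delta)$ and equals one near $0$. Let $\kappa_T(\lambda):=\kappa(\lambda/T)/T$ and $g:=\kappa_T*\mu$. Then $\hat g(s)=\hat\kappa(Ts)\hat\mu(s)$. Hence $g$ has the same moments as $\mu$, and it is bounded in $\cS$ by lemma \ref{lemLong}.

\emph{The smoothed measure.} Let $D$ be the difference between $\hat g$ and the explicit term in \eqref{short}. It is bounded in $\cS$. It also satisfies $|D(s)|\le CT^N(1+|s|)^M$, because the Gaussian is $\cO(T^\infty)$ where $\hat\kappa(Ts)\neq1$. The geometric mean of these two bounds gives $\|D\|_\infty\le CT^{N/2}$. The Landau--Kolmogorov inequality $\|D^{(j)}\|_\infty^2\le C\|D\|_\infty\|D^{(2j)}\|_\infty$ and one more geometric mean show that every Schwartz seminorm of $D$ is $\cO(T^{N/8})$. Choosing $N=8(k+1)$ and transforming back, we find
\[
g(\lambda)=\sum_{l\le k}T^l\,\mathcal P_l(\ii\partial_\lambda)\,\gamma_{\sigma^2}(\lambda-m)+T^{k+1}g_1(\lambda)
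\]
with $g_1$ bounded in $\cS$. The polynomials in this sum have degree at most $J$. By \eqref{RJ}, the sum does not contribute to the integral of $R_J$, and
\begin{equation}\label{part1}
\Big|\int\dd\lambda\,g\,R_J\Big|\le CT^{k+1}\omega^{r-J-1}.
\end{equation}

\emph{The error of the smoothing.} Let $\vartheta\in\cS(\R)$ be non-negative, with $\vartheta\ge1$ on $[-1,1]$ and $\hat\vartheta$ supported in $(-\delta,\delta)$. One may take a multiple of the squared modulus of the Fourier transform of a narrow non-negative bump function. Let $\mu_\varphi$ be the positive spectral measure of $X$ in the vector $\varphi$. By lemma \ref{lemLong}, $\vartheta_T*\mu_\varphi$ is bounded in $\cS$, so
\[
\mu_\varphi([\lambda-T,\lambda+T])\le T\,(\vartheta_T*\mu_\varphi)(\lambda)\le CT(1+|\lambda|)^{-L}.
\]
The same holds for $\mu_{\varphi'}$ and, by the Cauchy--Schwarz inequality, for the total variation $|\mu|$.

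The function $\kappa$ has integral one and all its higher moments vanish. Estimate \eqref{Taylor}, used with arbitrarily large degree, thus shows that $\mathcal E:=|\cdot|^r-\kappa*|\cdot|^r$ is bounded and rapidly decreasing. The polynomial part of $R_J$ has the same integral with respect to $\mu$ and $g$. Dividing the line into intervals of length $T$, we obtain
\begin{align}
\Big|\int\dd\mu\,R_J-\int\dd\lambda\,g\,R_J\Big|
&=T^r\Big|\int\dd\mu(\lambda)\,\mathcal E\Big(\frac{\lambda_0+\lambda}T\Big)\Big|\nonumber\\
&\le CT^{r+1}\sum_{j\in\mathbb Z}(1+|j|)^{-L-2}(1+|Tj-\lambda_0|)^{-L}
\le C'T^{r+1}\omega^{-L}.\label{part2}
\end{align}
In the last step we used $\omega\le(1+|j|)(1+|Tj-\lambda_0|)$ for $T\le1$. Adding \eqref{part1} and \eqref{part2} and multiplying by $T^r$ gives \eqref{main}. \done

\subsection{Computation of expectation values of $\hat q$}

The triad-like operators studied in \cite{GW1,GW2,ST,BT} are, up to constants, the components of
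\[
\hat q_e(r):=\hat h_e\big[\hat h_e^{-1},|\Q|^r\big].
\]
Note that our $r$ is the power of $|\Q|$, which is half the power of the volume.

\begin{corollary}\label{cor}
Uniformly for $p$ in a compact set on which $\nabla Q\ne0$, and with $\partial_qK_r$ given by \eqref{Kprime},
\begin{equation}\label{qres}
\langle\hat q_e(r)\rangle_\Psi=-\ii t\,(\nabla_eQ\cdot\tau)\,\partial_qK_r\big(Q(p),t\sigma^2\big)
+\cO\Big(t^2\big(|Q(p)|+\sqrt t\big)^{r-2}\Big).
\end{equation}
\end{corollary}

To derive this, we write $\hat h_e^{\pm1}=u_e^{\pm1}+T\hat\xi_\pm$, where the entries of $\hat\xi_\pm$ are linear in the $\hat\xi_\nu$. Then
\begin{equation}\label{qsplit}
\hat q_e(r)=Tu_e[\hat\xi_-,|\Q|^r]+T^2\hat\xi_+[\hat\xi_-,|\Q|^r].
\end{equation}
We apply theorem \ref{thm1} with $k=0$ and $q=Q(p)$, taking $d=1$ for the first term and $d=2$ for the second. The error is $\cO(T^{r+2}\omega^{r-2})$, which is the error claimed in \eqref{qres}. The constant term of \eqref{S} drops out of the commutators. The linear terms add up to
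\[
\partial_qK_r\,\langle\hat h_e[\hat h_e^{-1},\Q]\rangle_\Psi=\partial_qK_r\,\big(-\ii t\,\nabla_eQ\cdot\tau+\cO(t^2)\big).
\]
By lemma \ref{lemH} we have $t^2\partial_qK_r=\cO(T^{r+3}\omega^{r-1})$, which is admissible because $T\omega$ is bounded. The quadratic term of \eqref{S} occurs only in the second term of \eqref{qsplit}. By the same lemma it contributes $\cO(T^{r+2}\omega^{r-2})$. \done

For $0<r<1$, the classical counterpart of $\hat q_e(r)/t$ diverges near a point with $Q=0$ and $\nabla_eQ\ne0$. The corollary shows how the coherent states regularise this divergence. In a small fixed neighbourhood of such a point, the supremum of $\|\langle\hat q_e(r)\rangle\|/t$ is of exact order $t^{(r-1)/2}$, and this order is reached where $|Q(p)|$ is comparable to $\sqrt t$.

\section{Critical points and degenerate geometries}\label{sec:deg}

At a critical point of $Q$ we have $\sigma=0$, and the leading fluctuations of $\Q$ are no longer Gaussian. The wave packets of section \ref{sec:states} still determine their size.

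\begin{theorem}\label{thm2}
Let $Q\ne0$ be any real polynomial.
\begin{enumerate}
\item[(i)] Put $\mathcal M:=\sum_{j\ge0}t^{j/2}|\nabla^jQ(p)|$. For $p$ in any compact set and small $t$, there are uniform constants $c,C>0$ with
\begin{equation}\label{twosided}
c\,\mathcal M^r\le\langle|\Q|^r\rangle_{\Psi_{u,p}}\le C\,\mathcal M^r .
\end{equation}
\item[(ii)] Fix $(u,p)$ and let $Q_l$ be the first non-zero Taylor term of $Q$ at $p$. Assume that $l\le2$ or $p=0$. Then the symmetrically ordered operator $Y:=Q_l(\xi^{(0)})$ is essentially self-adjoint on $\cS$. With $\cK(\beta):=\langle f_\beta,|Y|^rf_\beta\rangle>0$, the expectation values in $\Psi_{u,p+T\beta}$ satisfy
\begin{equation}\label{limit}
\langle|\Q|^r\rangle=t^{\frac{lr}2}\big(\cK(\beta)+o(1)\big),\qquad
\langle\hat q_e(r)\rangle=-\ii\,t^{\frac{lr+1}2}\big(\nabla_e\cK(\beta)\cdot\tau+o(1)\big),
\end{equation}
uniformly for bounded $\beta$.
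\end{enumerate}
\end{theorem}

For part (i), we write $\Q=\mathcal M\hat W$, where $\hat W=W(\hat\xi)$ and $W(\xi):=Q(p+T\xi)/\mathcal M$. The polynomial $W$ lies in the unit sphere of a fixed finite dimensional space. By lemmas \ref{lemXi} and \ref{lemPsi}, each moment of $\hat W$ is uniformly bounded, which gives the upper bound. The same lemmas give
\[
\|\hat W\Psi\|=\|W(\xi^{(0)})f_0\|+\cO(T).
\]
The linear map $y\mapsto\ii\Lambda y+\frac12y\times p$ in \eqref{xif} has the eigenvalues $\ii$ and $\ii\frac{|p_e|}2(\coth\frac{|p_e|}2\pm1)$, so it is invertible. The top degree part of the polynomial $f_0^{-1}W(\xi^{(0)})f_0$ is that of $W$ composed with this map. Hence $W(\xi^{(0)})f_0\ne0$, and compactness gives $\langle\hat W^2\rangle\ge c$. The lower bound follows from Jensen's inequality if $r\ge2$. If $r<2$, it follows from H\"older's inequality
\[
\langle\hat W^2\rangle\le\langle|\hat W|^r\rangle^{\frac2{4-r}}\langle\hat W^4\rangle^{\frac{2-r}{4-r}} .
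\]

We turn to part (ii). If $l\le2$, the Hermite functions are analytic vectors for $Y$, and Nelson's theorem \cite[theorem X.39]{RS} gives essential self-adjointness. If $p=0$, then $Y=Q_l(-\ii\nabla_y)$ becomes multiplication by a real polynomial under the Fourier transformation, with the same conclusion.

We now use the standard argument for strong resolvent convergence. For $Y_T:=\Q/T^l$, lemma \ref{lemXi} gives $Y_TUf=UYf+\cO(T)$ for $f\in\cS$. Consequently
\begin{equation}\label{conv}
\|F(Y_T)U\psi-UF(Y)\psi\|\to0\qquad(t\to0)
\end{equation}
holds for $F(\lambda)=(\lambda\pm\ii)^{-1}$ and $\psi\in(Y\pm\ii)\cS$. These vectors are dense, so it holds for all $\psi\in L_2(\R^n)$. The continuous functions vanishing at infinity for which \eqref{conv} holds for all $\psi$ form a closed algebra. By the Stone--Weierstrass theorem, this algebra contains all such functions. The convergence is uniform for $\psi$ in compact sets.

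Let $w,w'$ be words and let $w_0,w_0'$ be their leading terms according to lemma \ref{lemXi}. All moments of $Y_T$ in $w\Psi'$ and of $Y$ in $w_0f_\beta$ are uniformly bounded. Cutting off $|\lambda|^r$ at $|\lambda|$ of order $R$ therefore causes an error $\cO(1/R)$, uniformly in $t$. From \eqref{conv} and lemma \ref{lemPsi} with $\alpha=0$ we conclude
\[
\langle w'\Psi',|Y_T|^rw\Psi'\rangle\to\langle w'_0f_\beta,|Y|^rw_0f_\beta\rangle .
\]
Empty words give the first formula in \eqref{limit}, and $\cK>0$ follows from part (i). In \eqref{qsplit}, the second term contributes $\cO(T^{lr+2})$, and the leading term of $u_e\hat\xi_-$ is $-y_e\cdot\tau$. The second formula thus follows from
\[
\langle y_af_\beta,|Y|^rf_\beta\rangle-\langle f_\beta,|Y|^ry_af_\beta\rangle=\ii\,\partial_{\beta_a}\cK(\beta),
\]
which holds because $\partial_{\beta_a}f_\beta=\ii y_af_\beta$. \done

\subsection{Application to the volume operator}

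At a vertex with outgoing SU(2) edges, the volume operator of \cite{AL} is a constant multiple of $|\Q|^{1/2}$, where
\begin{equation}\label{vol}
Q(P)=\sum_{e<e'<e''}\epsilon(e,e',e'')\det(P_e,P_{e'},P_{e''})
\end{equation}
and $\epsilon\in\{0,\pm1\}$ is the orientation of the three tangents. Let $N_v\ge1$ be the number of triples with $\epsilon\ne0$. Since $Q$ is cubic, its order of vanishing $l$ at $p$ is $0$, $1$, $2$ or $3$. By \eqref{twosided}, the expectation value of the volume is of exact order $t^{l/4}$, for every valence and every $p$. We now evaluate leading coefficients for the three degenerate orders.

\emph{The case $l=1$.} Formula \eqref{lead} gives, for every valence,
\begin{equation}\label{l1}
\langle|\Q|^{1/2}\rangle=\frac{\Gamma(3/4)}{\sqrt\pi}\,(t\sigma^2)^{1/4}+\cO(t^{3/4}).
\end{equation}
For a three-valent vertex whose fluxes span a plane, each $\nabla_eQ$ is orthogonal to that plane. Then
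\[
\sigma^2=|p_1|\coth|p_1|\,|p_2\times p_3|^2+\text{cyclic permutations}.
\]
In the U$(1)^3$ model the factors $|p_e|\coth|p_e|$ are replaced by one. At degenerate geometries, that model thus gives the correct power of $t$, but in general not the correct leading coefficient.

\emph{The case $l=2$.} As an example we take $Q=\det(P_1,P_2,P_3)$ and $p_1=p_2=p_3=\varrho\,\mathbf e_3$ with $\varrho>0$. We combine the three edges by a rotation matrix whose third row is $(1,1,1)/\sqrt3$. Let $\sqrt\varrho\,(\hat x_I,\hat k_I)$, for $I=1,2$, be the first two components of the other two combinations of the $\xi_e^{(0)}$. By \eqref{xi0} these are two canonical pairs, and
\[
Y=\sqrt3\,\varrho^2\,(\hat x_1\hat k_2-\hat k_1\hat x_2).
\]
By \eqref{xif}, their state is Gaussian and centred, with symmetrised covariance $\frac12\coth\varrho$ times the unit matrix. This is the thermal state of a planar oscillator with Boltzmann factor $\e^{-2\varrho}$. Its angular momentum is a difference of two independent geometric variables, and takes the value $j\in\mathbb Z$ with probability $\tanh\varrho\;\e^{-2\varrho|j|}$. Hence
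\begin{equation}
\langle|\Q|^r\rangle=2\big(\sqrt3\,\varrho^2t\big)^r\tanh\varrho\;\sum_{j\ge1}j^r\e^{-2\varrho j}+o(t^r).
\end{equation}

\emph{Vanishing flux.} At $p=0$, which corresponds to the cosmological singularity, we have $l=3$, $\Lambda=1$ and $\xi^{(0)}=-\ii\nabla_y$. A Fourier transformation gives, for every valence,
\begin{equation}\label{K0}
\cK(\beta)=\pi^{-n/2}\int_{\R^n}\dd^nk\;|Q(k)|^r\,\e^{-(k-\beta)\cdot(k-\beta)} .
\end{equation}
Suppose that the three-form $\epsilon$ is decomposable. This is automatic for three and four edges. It also holds for a vertex of a cubic graph, where $Q=\det(P_{+1}-P_{-1},P_{+2}-P_{-2},P_{+3}-P_{-3})$ and $N_v=8$. By the Cauchy--Binet formula we then have $Q(k)=\sqrt{N_v}\,\det E(k)$, where the rows of $E(k)$ are three orthonormal linear combinations of the $k_e$. The remaining combinations can be integrated out, and \eqref{Wishart} yields
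\begin{equation}\label{matrixK}
\cK(\beta)=N_v^{r/2}\,c_r\;\F^{(3)}\Big(-\frac r2,\frac32,-E(\beta)^{\mathsf T}E(\beta)\Big).
\end{equation}
Together with \eqref{limit}, this gives the leading SU(2) expectation values of $|\Q|^r$ and $\hat q_e(r)$ in closed form for all fluxes of order $\sqrt t$. For a cubic vertex and $\beta=0$, using $\Gamma(\frac34)\Gamma(\frac54)=\pi/\sqrt8$, we find
\begin{equation}
\langle|\Q|^{1/2}\rangle=2^{1/4}\,\Gamma(7/4)\,t^{3/4}+o(t^{3/4}).
\end{equation}

\subsection{Exact matrix elements in the U$(1)^3$ model}

For the same vertices, \eqref{matrixK} also extends the exact formula of \cite{GW1} from the momentum on the circle to the Abelian volume operator. Let $G=\mathrm U(1)^n$, and let $\psi,\psi'$ be the non-normalised states \eqref{state} with arbitrary labels $(\e^{\ii\theta},p)$ and $(\e^{\ii\theta'},p')$. For $N\in\mathbb Z^n$ put $\beta_N:=(p+p'-\ii(\theta-\theta')-2\pi\ii N)/(2T)$. Poisson summation and \eqref{K0} give
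\begin{equation}
\langle\psi',|\Q|^r\psi\rangle=\sum_{j\in\mathbb Z^n}|Q(tj)|^r\,\e^{-t|j|^2+2Tj\cdot\beta_0}
=t^{\frac{3r}2}\Big(\frac\pi t\Big)^{\frac n2}\lim_{\varepsilon\downarrow0}\sum_{N\in\mathbb Z^n}\e^{-\varepsilon|N|^2}\,\e^{\beta_N\cdot\beta_N}\,\cK(\beta_N).
\end{equation}
The limit exists and has the stated value because the periodisation of the summand is continuous, so that its Fourier series is Gauss summable at every point. Formula \eqref{matrixK} holds for the complex arguments $\beta_N$ because both sides are entire.

\section{Conclusions and Outlook}\label{sec:concl}

We have shown that the Kummer function found in \cite{GW1} for the circle governs fractional powers of any polynomial in SU(2) fluxes, away from its critical points. The only change in the leading term is the variance \eqref{sigma}. The corrections require only integer powers of $\Q$, and they reach the accuracy $t^{r+1/2}$ uniformly across $Q=0$. At critical points we determined the exact order in $t$, and the leading coefficient whenever $l\le2$ or $p=0$. The results thus apply to the degenerate geometries excluded in \cite{AQG3,LL1}, without the Abelian approximation of \cite{GW2,BT}. They also test that approximation. For the operators considered here it is exact to leading order at vanishing flux, but by \eqref{l1} it fails in general to give the leading coefficient at other degenerate geometries.

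Several questions remain open. Theorem \ref{thm1} concerns labels at distance $\cO(\sqrt t)$, so it does not replace the analysis of well separated labels in \cite{LL1}. Our states are not projected onto the gauge invariant subspace. For the volume at points with $l=3$ and $p\ne0$, we obtained the order $t^{3/4}$ but not the coefficient, since we have not established essential self-adjointness of the cubic operator $Y$ there. Finally, we treated one fractional power at a time, whereas the inverse scale factor is a product of six operators $\hat q$. Its classical counterpart is in general not integrable across $Q=0$. We therefore expect its expectation value to depend on the fine structure of the spectrum of $\Q$ near zero, which our method does not resolve.

\end{document}
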